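\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sat}{sat}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{Mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Neighbourhood stabilisers of points and compact sets]{On the neighbourhood stabilisers of points and compact sets in groups with micro-supported actions}
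\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francoeur proved that in a minimal group of homeomorphisms whose rigid stabilisers act locally minimally, the neighbourhood stabilisers of points are all conjugate by homeomorphisms. We extend this theorem from points to invariant families of compact sets, and we prove two converses. For countable groups, the hypotheses are necessary for the existence of conjugating maps that agree with group elements away from the given sets. For a countable weakly branch group, they hold if and only if the neighbourhood stabilisers of points are pairwise isomorphic in every overgroup. We also construct a finitely generated weakly branch group in which the stabilisers of regular points fall into continuum many isomorphism classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a group acts on a space, points in one orbit have conjugate stabilisers. Francoeur \cite{Francoeur} showed that in many groups of dynamical origin, points in different orbits have isomorphic stabilisers as well. In this paper we ask to which subsets his theorem extends, and whether its hypotheses are necessary.

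We start with some notation. Let $G$ act by homeomorphisms on a topological space $\X$. All neighbourhoods are open. The \emph{neighbourhood stabiliser} $\St^0_G(K)$ of a subset $K\subseteq\X$ consists of the elements that act trivially on some neighbourhood of $K$. A point $x$ is \emph{regular} if $\St^0_G(x)$ is its whole stabiliser $\St_G(x)$, and \emph{singular} otherwise. The \emph{rigid stabiliser} $\rist_G(U)$ of an open set $U$ consists of the elements that act trivially outside $U$. The action is \emph{micro-supported} if $\rist_G(U)$ acts non-trivially whenever $U\neq\emptyset$. An action is \emph{minimal} if all orbits are dense, and \emph{locally minimal} if every point has a neighbourhood $W$ such that the orbit of each point of $W$ is dense in $W$. We say that $G$ has \emph{locally minimal rigid stabilisers} if $\rist_G(U)$ acts locally minimally on $U$ for every open set $U$.

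Theorem 1 of \cite{Francoeur} concerns a minimal group of homeomorphisms of a first-countable Hausdorff space with locally minimal rigid stabilisers. It states that any two groups $\St^0_G(x)$ and $\St^0_G(y)$ are conjugate by a homeomorphism in the Ellis semigroup, the pointwise closure of $G$ in $\X^\X$. This covers branch groups, topological full groups and Thompson's groups. An example \cite[Proposition 3.8]{Francoeur} shows that local minimality cannot simply be omitted. The two points in that example are singular, so it does not decide the case of regular points, nor that of weakly branch groups.

Francoeur's conjugating maps have a special form, to which we give a name. A \emph{$G$-equivalence} from $K\subseteq\X$ to $L\subseteq \X$ is a bijection $f\colon\X\setminus K\to\X\setminus L$ such that, outside any given neighbourhood of $K$, the map $f$ agrees with an element of $G$, and outside any given neighbourhood of $L$, so does $f^{-1}$.

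Let $\E$ be a $G$-invariant family of subsets of $\X$. We give it the upper Vietoris topology, a basis of which is formed by the sets $\E_U=\{K\in\E\mid K\subseteq U\}$ with $U$ open. Adapting a term of Rubin \cite{Rubin}, we call $K\in\E$ \emph{locally dense} if, for every neighbourhood $U$ of $K$, the $\rist_G(U)$-orbit of $K$ is somewhere dense in $\E$.

\begin{Mainthm}\label{thm:sets}
Let $G$ be a group of homeomorphisms of a Hausdorff space $\X$, and let $\E$ be a $G$-invariant family of compact subsets, each with a countable basis of neighbourhoods.
\begin{enumerate}
\item If $K,L\in\E$ are locally dense and their $G$-orbits have the same closure in $\E$, then there is a $G$-equivalence $f$ from $K$ to $L$. It is a homeomorphism between their complements, and $f\St^0_G(K)f^{-1}=\St^0_G(L)$.
\item Conversely, $G$-equivalent members of $\E$ have the same orbit closure. If $G$ is countable and $K$ is not locally dense, then the members that are $G$-equivalent to $K$ form a meagre subset of $\E$.
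\end{enumerate}
In particular, if $G$ is countable and $\E$ is a Baire space, the members of $\E$ are pairwise $G$-equivalent if and only if $G$ acts minimally on $\E$ and every member is locally dense.
\end{Mainthm}

For example, in a branch group $G$, the isomorphism type of the neighbourhood stabiliser of \emph{any} closed subset of the boundary depends only on the orbit of that subset under the closure of $G$ (Corollary \ref{cor:branch}).

Francoeur's theorem is the case of Theorem \ref{thm:sets}(1) in which $\E=\X$ is the family of singletons. In this case we can also remove all assumptions on the space when the group is countable.

\begin{Mainthm}\label{thm:points}
Let $G$ be a group of homeomorphisms of a topological space $\X$.
\begin{enumerate}
\item Let $x,y$ be locally dense points with the same orbit closure. If $G$ is countable, then $\St^0_G(x)\cong\St^0_G(y)$. If $\X$ is first-countable and Hausdorff, these groups are conjugate by a homeomorphism in the Ellis semigroup of $G$.
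\item Let $G$ be countable, and let $\X$ be first-countable, Hausdorff and Baire. The points of $\X$ are pairwise $G$-equivalent if and only if $G$ is minimal and has locally minimal rigid stabilisers.
\end{enumerate}
\end{Mainthm}

These converses concern $G$-equivalences, and one would like a converse for abstract isomorphisms. Francoeur's hypotheses pass from a group to its overgroups, and therefore so does his conclusion. For weakly branch groups, this stable form of the conclusion is equivalent to the hypotheses.

\begin{Mainthm}\label{thm:converse}
For a countable weakly branch group $G$ of automorphisms of a rooted tree $T$, the following are equivalent.
\begin{enumerate}
\item The rigid stabilisers of $G$ on $\partial T$ are locally minimal.
\item For every group $H\geq G$ of homeomorphisms of $\partial T$, the groups $\St^0_H(x)$, $x\in\partial T$, are pairwise isomorphic.
\item For every countable group $H$ with $G\leq H\leq\Aut(T)$, the groups $\St^0_H(x)$, $x\in\partial T$, fall into fewer than $2^{\aleph_0}$ isomorphism classes.
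\end{enumerate}
\end{Mainthm}

Our last theorem shows that the overgroups cannot be left out of this statement, and that Francoeur's theorem fails for regular points of finitely generated weakly branch groups. It also shows that, for a single group, no condition on the closures of the rigid stabilisers can be both necessary and sufficient.

\begin{Mainthm}\label{thm:example}
There are finitely generated weakly branch groups $G\leq\widetilde G\leq\Aut(T)$, with $\rist_G(U)$ dense in $\rist_{\widetilde G}(U)$ for every open $U\subseteq\partial T$, such that:
\begin{enumerate}
\item the neighbourhood stabilisers of points in $\widetilde G$ are pairwise isomorphic, although the rigid stabilisers of $\widetilde G$ are not locally minimal;
\item the stabilisers of regular points in $G$ fall into $2^{\aleph_0}$ isomorphism classes, each of which occurs only on a meagre null subset of $\partial T$.
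\end{enumerate}
\end{Mainthm}

We do not know whether the equivalence of (1) and (2) in Theorem \ref{thm:converse} extends to all minimal micro-supported actions of countable groups on the Cantor set. Nor do we classify the full stabilisers of singular points.

Theorems \ref{thm:sets} and \ref{thm:points} are proved in Section \ref{sec:iso}. We build the conjugating map as a limit of group elements, following Francoeur and, before him, Golan and Sapir \cite{GolanSapir}, who treated finite sets in Thompson's group $F$. The back-and-forth and category arguments are in the spirit of Effros's theorem \cite{Effros} and of Hjorth's local orbits \cite{Hjorth}. Stabilisers of larger sets have been studied by Belk, Hyde and Matucci \cite{BHM} for finite sets in Higman--Thompson groups, by Leemann \cite{Leemann} for closed sets in branch groups, and by Matui \cite{Matui} for closed sets in topological full groups. The last two works concern setwise stabilisers; Matui finds continuum many isomorphism types of them, and classifies a family of them for AF groupoids. Section \ref{sec:converse} proves Theorem \ref{thm:converse}, using Rubin's reconstruction theorem and a count of singular germs like those in \cite{BHMgerms,ErschlerZheng}. Section \ref{sec:examples} contains the applications and the proof of Theorem \ref{thm:example}.

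\section{Isomorphisms between neighbourhood stabilisers}\label{sec:iso}

We first record what a $G$-equivalence gives. This is a variant of \cite[Lemma 2.1]{Francoeur}.

\begin{lemma}\label{lem:conj}
Let $G$ be a group of homeomorphisms of $\X$, and let $f$ be a $G$-equivalence from $K$ to $L$.
\begin{enumerate}
\item Let $H$ be a group of homeomorphisms of $\X$ normalised by $G$. Sending $h$ to $fhf^{-1}$, extended by the identity on $L$, defines an isomorphism $\St^0_H(K)\to\St^0_H(L)$.
\item If $\X$ is Hausdorff and $K,L$ are compact, then $f$ is a homeomorphism. If moreover $K=\{x\}$ and $L=\{y\}$, then setting $f(x)=y$ gives a homeomorphism of $\X$ in the Ellis semigroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each neighbourhood $U$ of $K$, choose $g_U\in G$ agreeing with $f$ outside $U$. Taking complements of the common image of $\X\setminus U$, we obtain
\begin{equation}\label{eq:image}
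L\subseteq g_U(U)\qquad\text{and}\qquad f(U\setminus K)=g_U(U)\setminus L.
\end{equation}
If $h\in H$ is trivial on $U$, it follows that $fhf^{-1}=g_Uhg_U^{-1}\in\St^0_H(L)$. The same holds for $f^{-1}$, which proves (1).

Under the assumptions of (2), each point outside $K$ has a neighbourhood disjoint from some $U$, on which $f=g_U$. So $f$ is continuous, and so is $f^{-1}$. For singletons, \eqref{eq:image} shows that $f(U)=g_U(U)$ is open for every neighbourhood $U$ of $x$. Hence $f^{-1}$ is continuous at $y$, and by symmetry $f$ is continuous at $x$. The net $(g_U)$ eventually agrees with $f$ at each point other than $x$, and $g_U(x)\in f(U)$ converges to $y$.
\end{proof}

To construct equivalences, we use a slightly more general setting than that of Theorem \ref{thm:sets}. Let $G$ act by homeomorphisms, not necessarily faithfully, on spaces $\X$ and $E$. Let $e\mapsto K_e$ be an equivariant map from $E$ to the subsets of $\X$ such that $E_U=\{e\mid K_e\subseteq U\}$ is open for every open $U\subseteq\X$. Call $e$ \emph{locally dense} if $\rist_G(U)e$ is somewhere dense in $E$ whenever $e\in E_U$; this property is $G$-invariant. Write $e\sim_Ue'$ if $e,e'\in E_U$ and their $\rist_G(U)$-orbits have the same closure.

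\begin{lemma}\label{lem:step}
Let $e\in E_U$ be locally dense.
\begin{enumerate}
\item There is a neighbourhood $W\subseteq E_U$ of $e$ such that $e\sim_Ue'$ for every locally dense $e'\in W$.
\item Let $e'$ be locally dense with $e\sim_Ue'$, and let $V\subseteq U$ be a neighbourhood of $K_e$. Then $e\sim_Vre'$ for some $r\in\rist_G(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W(e)$ be the interior of the closure of $\rist_G(U)e$. It is non-empty, so it meets this orbit, and it is $\rist_G(U)$-invariant, so it contains $e$. Put $W=W(e)\cap E_U$, and let $e'\in W$ be locally dense. Then $e'$ lies in the orbit closure of $e$. Its neighbourhood $W(e')$ therefore meets $\rist_G(U)e$, and contains $e$ by invariance. Thus $e$ lies in the orbit closure of $e'$, which proves (1).

For (2), apply (1) to $V$. The resulting neighbourhood of $e$ contains a point of $\rist_G(U)e'$, since $e\sim_Ue'$.
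\end{proof}

\begin{prop}\label{prop:backforth}
Suppose that points of $\X$ are closed. Let $e\sim_Ue'$ be locally dense, and suppose that $K_e$ and $K_{e'}$ have countable bases of neighbourhoods. Then there is a $G$-equivalence from $K_e$ to $K_{e'}$ that is the identity outside $U$.
\end{prop}

\begin{proof}
Let $(U'_n)$ and $(V'_n)$ be bases of neighbourhoods of $K_e$ and $K_{e'}$. Starting with $g_0=1$ and $U_0=U$, we construct elements $g_n\in G$ and open sets $U_n$ such that
\[
e\sim_{U_n}g_n^{-1}e',\qquad U_{n+1}\subseteq U_n,\qquad g_n^{-1}g_{n+1}\in\rist_G(U_n).
\]

If $n=2m$, put $U_{n+1}=U_n\cap U'_m$. Lemma \ref{lem:step}(2) gives $r\in\rist_G(U_n)$ with $e\sim_{U_{n+1}}rg_n^{-1}e'$, and we set $g_{n+1}=g_nr^{-1}$.

If $n=2m+1$, put $V=U_n\cap g_n^{-1}(V'_m)$. The same lemma, with the two points exchanged, gives $r\in\rist_G(U_n)$ with $g_n^{-1}e'\sim_Vre$. We set $g_{n+1}=g_nr$ and $U_{n+1}=r^{-1}(V)$. The three conditions hold, and $g_{n+1}(U_{n+1})\subseteq V'_m$.

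Put $V_n=g_n(U_n)$. This is a neighbourhood of $K_{e'}$, and $V_{n+1}\subseteq g_{n+1}(U_n)=V_n$. Hence $(U_n)$ and $(V_n)$ are decreasing bases of neighbourhoods of $K_e$ and $K_{e'}$. As points are closed, their intersections are $K_e$ and $K_{e'}$. The bijections $g_n\colon\X\setminus U_n\to\X\setminus V_n$ extend one another, and their union is the required equivalence.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Part (1) follows from Proposition \ref{prop:backforth}, with $E=\E$ and $U=\X$, and from Lemma \ref{lem:conj}.

For (2), let $f$ be a $G$-equivalence from $K$ to $L$, let $U$ be a neighbourhood of $K$, and let $g\in G$ agree with $f$ outside $U$. We claim that
\begin{equation}\label{eq:closure}
L\in g\cdot\overline{\rist_G(U)K}.
\end{equation}
By \eqref{eq:image}, $L\subseteq g(U)$. Let $V\subseteq g(U)$ be a neighbourhood of $L$, and choose $g'\in G$ whose inverse agrees with $f^{-1}$ outside $V$. If $z\notin U$, then $f(z)=g(z)\notin V$, so $g'(z)=g(z)$. Hence $g'\in g\rist_G(U)$. Moreover $g'^{-1}(\X\setminus V)$ is disjoint from $K$, so $g'(K)\subseteq V$. This proves \eqref{eq:closure}.

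By \eqref{eq:closure} and symmetry, $K$ and $L$ have the same orbit closure. If $K$ is not locally dense, choose $U$ such that $\rist_G(U)K$ is nowhere dense. When $G$ is countable, \eqref{eq:closure} places every $L$ equivalent to $K$ in a fixed countable union of nowhere dense sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
The second assertion of (1) follows from Theorem \ref{thm:sets} and Lemma \ref{lem:conj}(2).

For the first, give $\X'=G\sqcup\{\infty\}$ the cofinite topology, and let $G$ act on it by conjugation, fixing $\infty$. Take $E=\X$ and $K_z=\X'\setminus\St^0_G(z)$. For a finite set $F$, the condition $F\subseteq\St^0_G(z)$ is open in $z$, so we are in the setting above, with $\X'$ in place of $\X$. The neighbourhoods of $K_z$ are the countably many sets $\X'\setminus F$ with $F\subseteq\St^0_G(z)$ finite. The rigid stabiliser of such a set is the centraliser of $F$. This centraliser contains $\rist_G(U)$ for any neighbourhood $U$ of $z$ on which $F$ acts trivially. Hence $x$ and $y$ are locally dense in the new sense too. Proposition \ref{prop:backforth} gives a bijection $\St^0_G(x)\to\St^0_G(y)$ that agrees on each finite set with an inner automorphism of $G$. Such a bijection is an isomorphism.

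If the rigid stabilisers are locally minimal, then every point is locally dense, and the converse holds by Lemma \ref{lem:step}(1). So (2) is a special case of Theorem \ref{thm:sets}.
\end{proof}

Finite sets need no hypothesis beyond the one for points.

\begin{cor}\label{cor:finite}
Let $G$ be a group of homeomorphisms of a first-countable Hausdorff space $\X$. Let $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ be tuples of distinct locally dense points, the second lying in the closure of the $G$-orbit of the first in $\X^n$. Then some homeomorphism $f$ of $\X$ with $f(x_i)=y_i$ conjugates $\St^0_G(\{x_1,\dots,x_n\})$ onto $\St^0_G(\{y_1,\dots,y_n\})$.
\end{cor}

\begin{proof}
Choose disjoint neighbourhoods $V_i$ of the $y_i$. By Lemma \ref{lem:step}(1), there is $g\in G$ with $g(x_i)\sim_{V_i}y_i$ for all $i$. Let $f_i$ be a $G$-equivalence from $g(x_i)$ to $y_i$ that is trivial outside $V_i$, extended to a homeomorphism of $\X$. Outside any neighbourhood of $g(x_i)$ contained in $V_i$, it agrees with an element of $\rist_G(V_i)$, and similarly for its inverse. So $f=f_1\cdots f_ng$ restricts to a $G$-equivalence between the two finite sets.
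\end{proof}

\begin{rem}
One of the two countability assumptions in Theorem \ref{thm:points}(1) is needed. Let $G$ be the group of all homeomorphisms of $\beta\NN\setminus\NN$. Any two non-empty clopen subsets of this space are homeomorphic, so $\rist_G(U)$ acts minimally on $U$ for every open $U$. By \cite[Proposition 2.5]{Francoeur}, an isomorphism $\St^0_G(x)\to\St^0_G(y)$ is induced by a homeomorphism sending $x$ to $y$. But $\beta\NN\setminus\NN$ is not homogeneous \cite{Frolik}.
\end{rem}

\section{Non-isomorphic stabilisers in weakly branch groups}\label{sec:converse}

Let $T$ be a locally finite spherically homogeneous rooted tree in which every vertex has at least two children, and put $\X=\partial T$. We identify a vertex with the clopen set of rays through it, which we call a \emph{cone}. A group $G\leq\Aut(T)$ is \emph{weakly branch} if it is transitive on each level and micro-supported on $\X$. It is \emph{branch} if, in addition, the product $\rist_G(n)$ of the rigid stabilisers of the cones of level $n$ has finite index in $G$ for every $n$; see \cite{BGS}. We write $\overline G$ for the closure of $G$ in $\Aut(T)$.

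Let $\RO(\X)$ be the complete Boolean algebra of regular open subsets of $\X$, with operations $\wedge,\vee,\neg$. Let $\supp(g)\in\RO(\X)$ be the interior of the closure of the set of points moved by a homeomorphism $g$. We use the following case of a theorem of Rubin \cite{Rubin}; see also \cite[Section 2.2]{Nekrashevych}.

\begin{thm}[Rubin]\label{thm:rubin}
Let $\varphi\colon H_1\to H_2$ be an isomorphism between micro-supported groups of homeomorphisms of the Cantor set $\X$. Then there is an automorphism $\Phi$ of $\RO(\X)$ such that $\Phi(hW)=\varphi(h)\Phi(W)$ for all $h\in H_1$ and $W\in\RO(\X)$.
\end{thm}

Note that $\Phi(\supp(h))=\supp(\varphi(h))$. Indeed, $\neg\supp(h)$ is the largest regular open set all of whose regular open subsets are $h$-invariant.

Until the proof of Theorem \ref{thm:converse}, let $G$ be a countable weakly branch group whose rigid stabilisers are not locally minimal. We first show that $G$ preserves a fibration. We then build an overgroup in which $\St^0(x)$ determines the fibre of $x$ up to countably many possibilities.

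\begin{lemma}\label{lem:fibration}
The tree $T$ can be identified with the tree of words over a sequence of finite alphabets $A_m\times B_m$ in such a way that $A=\prod_mA_m$ and $B=\prod_mB_m$ are Cantor sets and $G$ permutes the fibres of the projection $\pi\colon\X=A\times B\to B$.
\end{lemma}

\begin{proof}
Some point is not locally dense, so for some $n$ the closure $R$ of $\rist_G(n)$ has a nowhere dense orbit. Since $R$ is normal in $\overline G$, which is transitive on $\X$, all $R$-orbits are nowhere dense and $G$ permutes them.

For a cone $v$, the fixed set of $\rist_G(v)$ in $v$ is a proper closed subset of $v$. It is invariant under the stabiliser of $v$ in $G$, which acts minimally on $v$, so it is empty. Applying this to cones of level at least $n$, we see that $R$-orbits have no isolated points.

The $R$-orbits of vertices form a rooted tree on which $G$ acts level-transitively. Identify it with the tree of words over alphabets $B_m$. If $v$ is a vertex, every child of $Rv$ contains a child of $v$, and by level-transitivity the number of children of $v$ that it contains depends only on the level. So we can label the children of the vertices of level $m$ by a set $A_m\times B_m$, with the second coordinate giving the quotient map. By compactness of $R$, the fibres of $\pi$ are the $R$-orbits in $\X$. They are nowhere dense and have no isolated points, so $B$ and $A$ are infinite.
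\end{proof}

Let $\M\leq\Aut(T)$ be the group of automorphisms that permute the fibres, and let $\M_0$ be the normal subgroup preserving each fibre. Let $P\leq\M_0$ be the countable subgroup of elements that, for some $m$, change only the first $m$ letters. Two cones of the same level with the same projection lie in one $P$-orbit. Every cone supports a non-trivial involution of $P$, and also an element of $P$ that moves all its points.

We add two kinds of elements to $G$. The first kind marks the subsets of $B$. Enumerate the cylinders of $B$ as $w_1,w_2,\dots$, and fix two disjoint cylinders $A^0,A^1$ of $A$. For $j\in\{0,1\}$, choose pairwise disjoint cylinders $u_i\subseteq A^j$, with the word $u_i$ at least as long as $w_i$. Let $t_j$ act on $u_i\times w_i$ as an odometer on finitely many of the $A$-letters following $u_i$, and trivially outside these sets. Then $t_j\in\M_0$. All points of $u_i\times w_i$ have the same period $q_i$, and we arrange that $1<q_1<q_2<\cdots$. It follows that
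\begin{equation}\label{eq:marker}
u_i\times w_i=\neg\supp(t_j^{q_i})\wedge\bigwedge_{0<s<q_i}\supp(t_j^s).
\end{equation}

The second kind will link different parts of one fibre. The group $G_1=\langle G,P,t_0,t_1\rangle\leq\M$ is countable, so by Baire's theorem it has a regular point $\xi$. Let $k\in\M_0$ be an infinite product of non-trivial involutions of $P$, supported in disjoint cones that converge to $\xi$ and do not contain it. Then $k$ is an involution fixing $\xi$, with a non-trivial germ there. Near every other point, it agrees with an element of $P$.

Let $\widetilde H$ be the group of elements of $\M$ that agree near each point with an element of $\langle G_1,k\rangle$. It is countable, by compactness. For $h\in\widetilde H$, let $\Sigma(h)$ be the set of points at which the germ of $h$ is not the germ of an element of $G_1$. This is a finite subset of $G_1\xi$.

Since $\xi$ is regular for $G_1$, germs at points $g\xi$ of the form $g'k^\varepsilon g^{-1}$, with $g,g'\in G_1$ and $\varepsilon\in\ZZ/2$, are closed under composition, and the exponents add. So every germ of $h\in\widetilde H$ at $g\xi$ has this form. By regularity again, $\varepsilon=1$ exactly when $g\xi\in\Sigma(h)$. Therefore
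\[
\Sigma(hh')=\Sigma(h')\mathbin{\triangle}h'^{-1}\Sigma(h),
\]
and
\[
H=\{h\in\widetilde H\mid\Sigma(h)\text{ meets every fibre in an even number of points}\}
\]
is a countable subgroup of $\Aut(T)$ containing $G_1$. Put $H_x=\St^0_H(x)$. This group is micro-supported, as it contains $\St^0_P(x)$.

We say that disjoint sets $V,W\in\RO(\X)$ are \emph{linked in $H_x$} if some $h\in H_x$ with $\supp(h)\subseteq V\vee W$ and $h(V)=V$ is not a product $h'h''$ of elements of $H_x$ with $\supp(h')\subseteq V$ and $\supp(h'')\subseteq W$. For $W\in\RO(\X)$, put
\[
\sat(W)=A\times\operatorname{int}\overline{\pi(W)}.
\]

\begin{lemma}\label{lem:sat}
For all $x\in\X$ and $W\in\RO(\X)$, the set $\sat(W)$ is the largest $Z\in\RO(\X)$ such that every non-empty regular open subset of $Z\wedge\neg W$ is linked with $W$ in $H_x$.
\end{lemma}

\begin{proof}
Let $V\subseteq\sat(W)\wedge\neg W$ be non-empty and regular open. Then $\pi(V)$ meets $\pi(W)$. So there are cones $v\subseteq V$ and $w\subseteq W$, not containing $x$, with the same level and the same projection. Choose $p\in P$ with $p(v)=w$, and $g\in G_1$ with $g\xi\in v$. The element $gkg^{-1}\in\M_0$ fixes $g\xi$, so it preserves $v$. Let $h_1$ agree with it on $v$ and be trivial elsewhere. Then $h_1\in\widetilde H$ and $\Sigma(h_1)=\{g\xi\}$, so $h_1\notin H$. On the other hand $h=h_1\cdot ph_1p^{-1}$ belongs to $H_x$, because $g\xi$ and $pg\xi$ lie in the same fibre. A factorisation $h=h'h''$ as above would force $h'=h_1$. Hence $V$ and $W$ are linked.

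Now suppose that $Z\not\subseteq\sat(W)$. Then $Z$ contains a cone $V$ with $\pi(V)\cap\overline{\pi(W)}=\emptyset$, and we can choose it so small that it contains no fibre. Let $h\in H_x$ preserve $V$, with $\supp(h)\subseteq V\vee W$. Then $h$ is trivial on $\pi^{-1}(\pi(V))\setminus V$. This set meets every fibre over $\pi(V)$, so $h$ preserves each of these fibres. Let $h'$ agree with $h$ on $V$ and be trivial elsewhere. Then $h'\in\M_0\cap\widetilde H$ and $\Sigma(h')=\Sigma(h)\cap\pi^{-1}(\pi(V))$. Thus $h'\in H_x$, and $\supp(h'^{-1}h)\subseteq W$. Hence $V$ and $W$ are not linked.
\end{proof}

\begin{prop}\label{prop:fibres}
For every $x\in\X$, the set $\{\pi(y)\mid H_y\cong H_x\}$ is countable.
\end{prop}

\begin{proof}
One of $t_0,t_1$ belongs to $H_x$; call it $t$. Since $H$ is countable, it suffices to show that if $\varphi_1\colon H_x\to H_{y_1}$ and $\varphi_2\colon H_x\to H_{y_2}$ are isomorphisms with $\varphi_1(t)=\varphi_2(t)$, then $\pi(y_1)=\pi(y_2)$.

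Let $\Phi_1,\Phi_2$ be given by Theorem \ref{thm:rubin}. They preserve linking, so they commute with $\sat$ by Lemma \ref{lem:sat}. By \eqref{eq:marker}, they agree on each $u_i\times w_i$, and hence on $\sat(u_i\times w_i)=A\times w_i$. Every fixed point of $\sat$ is a join of sets $A\times w_i$, so $\Phi_1$ and $\Phi_2$ agree on all fixed points of $\sat$. As they permute these fixed points, $\Phi_2\Phi_1^{-1}$ fixes $A\times O$ for every clopen set $O\subseteq B$.

For $z\in\X$ and $W\in\RO(\X)$, we have $z\notin\overline W$ if and only if $W\subseteq\supp(h)$ for some $h\in H_z$. Indeed, the complement of any cone containing $z$ is the support of an element of $P$. Applying this to $W=A\times O$ and to the isomorphism $\varphi_2\varphi_1^{-1}$, we find that $\pi(y_1)\notin O$ if and only if $\pi(y_2)\notin O$. Thus $\pi(y_1)=\pi(y_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
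If (1) holds, any two points are $G$-equivalent by Theorem \ref{thm:points}(2), and Lemma \ref{lem:conj}(1) gives (2). Clearly (2) implies (3). If (1) fails, consider the group $H$ constructed above. There are $2^{\aleph_0}$ fibres, and by Proposition \ref{prop:fibres} each isomorphism class occurs on only countably many of them. So (3) fails.
\end{proof}

\section{Examples}\label{sec:examples}

We apply Theorem \ref{thm:sets} to two classes of groups, and then construct the groups of Theorem \ref{thm:example}.

\subsection{Topological full groups}
Let $\varphi$ be a minimal homeomorphism of the Cantor set $\X$. Its topological full group $G$ consists of the homeomorphisms that agree locally with powers of $\varphi$. Let $M$ be the compact set of $\varphi$-invariant probability measures. By a lemma of Glasner and Weiss \cite[Lemma 2.5]{GlasnerWeiss}, if $W,V$ are clopen and $\mu(W)<\mu(V)$ for all $\mu\in M$, then some element of $G$ maps $W$ into $V$. This element can be taken in $\rist_G(W\cup V)$: apply the lemma to $W\setminus V$ and $V\setminus W$, and exchange $W\setminus V$ with its image.

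\begin{cor}\label{cor:full}
Let $K,L\subseteq\X$ be closed and not open. They are $G$-equivalent if and only if $\mu(K)=\mu(L)$ for all $\mu\in M$. In that case, $\St^0_G(K)\cong\St^0_G(L)$.
\end{cor}

\begin{proof}
A $G$-equivalence preserves the measure of each compact subset of $\X\setminus K$, so the condition is necessary.

Conversely, let $\E$ be the family of closed non-open sets with the same measures as $K$. Let $U$ be open, let $K',L'\in\E_U$, and let $V\subseteq U$ be a clopen neighbourhood of $L'$. The open set $V\setminus L'$ is non-empty, so $\mu(K')=\mu(L')<\mu(V)$ for all $\mu\in M$. By compactness of $M$, there is a clopen set $W$ with $K'\subseteq W\subseteq U$ and $\mu(W)<\mu(V)$ for all $\mu\in M$. Hence some element of $\rist_G(U)$ moves $K'$ into $V$. This shows that $\rist_G(U)$ acts minimally on $\E_U$ for every $U$, and Theorem \ref{thm:sets} applies.
\end{proof}

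For instance, the neighbourhood stabiliser of any non-empty countable closed set is isomorphic to the stabiliser of a point.

\subsection{Branch groups}
For singletons, the conjugacy in the next statement is \cite[Corollary 3.5]{Francoeur}.

\begin{cor}\label{cor:branch}
Let $G\leq\Aut(T)$ be a branch group, and let $K,L\subseteq\partial T$ be closed. They are $G$-equivalent if and only if they lie in the same $\overline G$-orbit. In that case, there is $f\in\overline G$ with $f(K)=L$ and $f\St^0_G(K)f^{-1}=\St^0_G(L)$.
\end{cor}

\begin{proof}
Given a $G$-equivalence from $K$ to $L$, choose elements of $G$ that agree with it outside the members of a decreasing basis of neighbourhoods of $K$. Any accumulation point $f\in\overline G$ of this sequence extends the equivalence. So $f(K)=L$, and $f$ conjugates the neighbourhood stabilisers by Lemma \ref{lem:conj}.

It remains to apply Theorem \ref{thm:sets} to $\E=\overline GK$. All members of $\E$ meet the same number of cones of each level. Hence the topology of $\E$ is that of the Hausdorff metric, and $G$ acts minimally on $\E$. Let $U$ be a neighbourhood of $K'\in\E$, and choose $n$ such that $U$ contains all the cones of level $n$ that meet $K'$. Then $\rist_G(n)K'\subseteq\rist_G(U)K'$. The closure $R$ of $\rist_G(n)$ has finite index in $\overline G$, so it has finitely many orbits on $\E$. These are compact, and therefore open. As $\rist_G(n)K'$ is dense in $RK'$, the set $K'$ is locally dense.
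\end{proof}

\subsection{Two finitely generated weakly branch groups}
Let $A=\{0,1,2,3,4\}$ and $S=\Alt(A)$, and let $T$ now be the tree of words over $A\times\{0,1\}$. Reading the second coordinates as binary digits, we identify level $n$ with $A^n\times\ZZ/2^n$, and $\X=\partial T$ with $A^\NN\times\ZZ_2$. Let $\pi\colon\X\to\ZZ_2$ be the projection, and let $\tau(a,b)=(a,b+1)$.

A family of \emph{labels} $g_v\in S$, indexed by the vertices, defines a fibre-preserving automorphism $g$ of $T$. It replaces the letter $a_n$ of a point $(a_0a_1\cdots,b)$ by $g_v(a_n)$, where $v=(a_0\cdots a_{n-1},b\bmod 2^n)$. Conjugation by $\tau$ moves the label at $(u,w)$ to $(u,w+1)$. Let $g^v$ have the labels of $g$ at $v$ and below, and trivial labels elsewhere. If $g$ fixes $v$, this is the restriction of $g$ to the cone $v$.

Let $S_v$ be the group of automorphisms whose labels are trivial except at $v$. We identify $S$ with $S_v$ for $v$ the root, and we let $P$ be the group generated by all the $S_v$. We use two further kinds of elements, whose unspecified labels are trivial:
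\begin{itemize}
\item for $\sigma\in S$, the element $\hat\sigma$ has label $\sigma$ at $(1^n2,0)$ for all $n\geq0$;
\item for $l\in\ZZ$ and $a\in A$, the element $d_{l,a}$ has label $(0\,1\,2\,3\,4)$ at $(a4^n,l)$ for all $n\geq0$.
\end{itemize}
Put $\hat S=\{\hat\sigma\mid\sigma\in S\}$. Let $\widetilde N$ be generated by $P$, the groups $\tau^l\hat S\tau^{-l}$ and the elements $d_{l,a}$.

Let $Y$ be the set of points $(a,l)$ such that $l\in\ZZ$ and $a$ has finitely many non-zero letters. The groups $P$ and $\tau^l\hat S\tau^{-l}$ preserve $Y$. On the fibre over $l$, the element $d_{l,a}$ acts as the $5$-adic odometer after an initial letter $a$. It changes only finitely many letters of any other point. Hence $d_{l,a}Y=Y\setminus\{(a0^\infty,l)\}$. It follows that $Y\mathbin{\triangle}gY$ is finite for all $g\in\widetilde N$, and we can define
\[
\chi(g)=\sum_{z\in Y\setminus gY}(1,\pi(z))-\sum_{z\in gY\setminus Y}(1,\pi(z))\in\ZZ^2.
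\]
Since $\widetilde N$ preserves $\pi$, the map $\chi$ is a homomorphism, and $\chi(d_{l,a})=(1,l)$. If $\chi(g)=(i,j)$, then $\chi(\tau g\tau^{-1})=(i,i+j)$. So $\tau$ normalises both $\widetilde N$ and $N=\ker\chi$. We set
\[
G=N\rtimes\langle\tau\rangle,\qquad\widetilde G=\widetilde N\rtimes\langle\tau\rangle.
\]
Both groups contain $P$ and $\tau$, so they are weakly branch. Any element of $\widetilde G$ with a fixed point lies in $\widetilde N$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item If $g\in\widetilde N$, then $g^v\in\widetilde N$ for every vertex $v$.
\item If $g\in\widetilde N$ is trivial outside a set $U$, then $\chi(g)$ is an integer combination of vectors $(1,l)$ with $l\in\ZZ\cap\pi(U)$. If $v$ is a cone and $l\in\ZZ\cap\pi(v)$, then $\chi(g)=(1,l)$ for some $g\in\rist_{\widetilde N}(v)$.
\item The groups $G$ and $\widetilde G$ are finitely generated.
\end{enumerate}
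\end{lemma}

\begin{proof}
(1) For each $n$ we have $g=p\prod_vg^v$, where $v$ runs over level $n$ and $p\in P$ carries the labels of $g$ above that level. If $g$ is a generator of $\widetilde N$ or the inverse of one, all the factors $g^v$ but at most one lie in $P$, so they all lie in $\widetilde N$. The property passes to products, since $(gh)^v$ is the product of a $P$-conjugate of $g^{h(v)}$ with $h^v$.

(2) The first claim holds because $Y\mathbin{\triangle}gY\subseteq U$. For the second, we may assume that $v$ has level $n\geq1$. The element $(d_{l,0})^{(04^{n-1},l)}$ lies in $Pd_{l,0}$, and a $P$-conjugate of it is supported in $v$.

(3) We first show that $J=\langle S,\hat S,\tau\rangle$ contains $P$, by a standard commutator argument for perfect directed groups (compare \cite{Neumann}). Put $\hat\sigma_n=\hat\sigma^{(1^n,0)}$. Suppose that $J$ contains all the $\hat\sigma_n$, and all $S_v$ with $v$ of level at most $n$, as is the case for $n=0$. Let $\rho$ have the single label $(2\,3\,4)$ at $(1^n,0)$. Then
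\[
[\hat\sigma_n,\rho\,\hat\sigma'_n\rho^{-1}]=\widehat{[\sigma,\sigma']}_{n+1}.
\]
As $S$ is perfect, $J$ contains all the $\hat\sigma_{n+1}$. It therefore contains the elements $\hat\sigma_n\hat\sigma_{n+1}^{-1}$, which make up $S_{(1^n2,0)}$. Conjugating by $\tau$ and by the $S_v$ already obtained, we get all $S_v$ of level $n+1$. So $P\leq J$ by induction.

Let $Q\leq N$ be generated by $P$, the groups $\tau^l\hat S\tau^{-l}$, and the elements
\[
d_{l,a}d_{l,a'}^{-1}\qquad\text{and}\qquad e_l=d_{l,0}\,d_{l+1,0}^{-2}\,d_{l+2,0}.
\]
Divide $\X$ into five blocks according to the first $A$-letter. Then $Q$ is generated by $S$ and by elements $g$ supported in at most two blocks. Given such a $g$ and an element $d_{l,a}$, choose a block $a'\neq a$ on which $g$ is trivial. Conjugating $g$ by $d_{l,a}^{\pm1}$ is the same as conjugating it by $(d_{l,a}d_{l,a'}^{-1})^{\pm1}\in Q$. For $\sigma\in S$, we have $d_{l,a}^{\pm1}\sigma d_{l,a}^{\mp1}=d_{l,a}^{\pm1}d_{l,\sigma(a)}^{\mp1}\sigma\in Q$. Hence $Q$ is normal in $\widetilde N$.

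The quotient $\widetilde N/Q$ is generated by the images of the $d_{l,0}$. It is abelian, because $d_{l,0}$ is congruent to $d_{l,1}$, which commutes with every $d_{l',0}$. By the relations $e_l$, it is generated by two elements. As $\chi$ maps it onto $\ZZ^2$, we conclude that $Q=N$. Therefore $G$ is generated by $S$, $\hat S$, $\tau$, $d_{0,0}d_{0,1}^{-1}$ and $e_0$, and $\widetilde G=\langle G,d_{0,0}\rangle$.
\end{proof}

We next recover the $2$-adic line through $(1,\pi(x))$, up to a rational change of basis, from the abstract group $\St^0_G(x)$. The same invariant is familiar from the theory of torsion-free abelian groups of rank two.

\begin{prop}\label{prop:mobius}
If $\St^0_G(x)\cong\St^0_G(y)$, then $\pi(y)$ is the image of $\pi(x)$ under a fractional linear transformation in $\mathrm{PGL}_2(\QQ)$.
\end{prop}

\begin{proof}
Put $\Gamma=\St^0_G(x)$ and $b=\pi(x)$, and let $v_n$ be the cone of level $n$ containing $x$. For $1\leq n\leq m$, let $L_n$, $R_n$ and $D_{n,m}$ consist of the elements of $\Gamma$ that are trivial on $v_n$, on $\X\setminus v_n$ and on $v_n\setminus v_m$, respectively. These subgroups are normal, and $\Gamma$ is the increasing union of the $L_n$.

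We first describe them by centralisers $C(\cdot)$ in $\Gamma$. An element that moves a point of an open set $U$ moves some cone $v\subseteq U\setminus\{x\}$ off itself. It then commutes with no non-trivial element supported in $v$. Since $\rist_P(v)\leq\Gamma$, this gives
\begin{equation}\label{eq:cent}
R_n=C(L_n),\qquad L_n=C(R_n),\qquad D_{n,m}=C(R_n\cap L_m).
\end{equation}
Choose $s_n\in L_n$ moving every point outside $v_n$, and let $M_n\leq L_n$ be its normal closure in $\Gamma$. Every sufficiently small cone $v$ outside $v_n$ is moved off itself by $s_n$. For $p,q\in\rist_P(v)$ we then have $[[s_n,p],q]=[p^{-1},q]$, where $[g,h]=ghg^{-1}h^{-1}$. So $M_n$ contains non-trivial elements supported in $v$, and the argument above gives $C(M_n)=R_n$. Thus
\begin{equation}\label{eq:closureS}
L_n=C(C(M_n)).
\end{equation}

By Lemma \ref{lem:structure}(1), the formula $\theta_n(g)=\chi(g^{v_n})$ defines a homomorphism $\Gamma\to\ZZ^2$. On $D_{n,m}$, the maps $\theta_n,\dots,\theta_m$ coincide. Moreover
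\begin{equation}\label{eq:theta}
\begin{gathered}
\ker\theta_n=L_nR_n,\qquad D_{n,m}\cap\ker\theta_n=L_nR_m,\\
\theta_n(D_{n,m})=\Lambda_m(b):=\{(i,j)\in\ZZ^2\mid j\equiv ib\bmod 2^m\}.
\end{gathered}
\end{equation}
The first line holds because $\theta_m(g)=0$ exactly when $g^{v_m}\in N$. For the second, note that $\Lambda_m(b)$ is generated by the vectors $(1,l)$ with $l\equiv b\bmod2^m$, so it contains the image by Lemma \ref{lem:structure}(2). For each such $l$, that lemma gives $g_1,g_2\in\widetilde N$ with $\chi(g_1)=\chi(g_2)=(1,l)$, supported in a cone inside $v_m\setminus\{x\}$ and in a cone outside $v_1$, respectively. Then $g_1g_2^{-1}\in D_{n,m}$ is mapped to $(1,l)$.

Now identify $\Gamma$ with $\St^0_G(y)$ through an isomorphism, and use primes for the objects attached to $y$. Each $s_n$ lies in some $L'_m$. By \eqref{eq:cent} and \eqref{eq:closureS}, it follows that $L_n\leq C(C(L'_m))=L'_m$. By symmetry, each $L'_n$ lies in some $L_m$. Choose $k,r\geq1$ with $L_1\leq L'_k\leq L_r$. Then
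\[
D_{1,r}\cap\ker\theta_1=L_1R_r\leq L'_kR'_k=\ker\theta'_k.
\]
So on $D_{1,r}$ we have $\theta'_k=\alpha\circ\theta_1$ for a homomorphism $\alpha\colon\Lambda_r(b)\to\ZZ^2$, which we regard as a rational matrix.

Given $m'\geq k$, choose $m\geq r$ with $L'_{m'}\leq L_m$. Then $R'_k\cap L'_{m'}\leq R_1\cap L_m$, so $D_{1,m}\leq D'_{k,m'}$ by \eqref{eq:cent}. By \eqref{eq:theta},
\begin{equation}\label{eq:lattice}
\alpha(\Lambda_m(b))\subseteq\Lambda_{m'}(b').
\end{equation}
To see that $\alpha$ is invertible, take $m'$ so large that $L_r\leq L'_{m'}$. If $g\in D_{1,m}$ and $\theta'_k(g)=0$, then $g\in L'_kR'_{m'}\leq L_rR_r$, and hence $\theta_1(g)=\theta_r(g)=0$. Thus $\alpha$ is injective on the lattice $\Lambda_m(b)$.

Finally, apply \eqref{eq:lattice} to vectors $(1,l)$, with $l\in\ZZ$ tending to $b$ in $\ZZ_2$ and $m'$ tending to infinity. In the limit, the non-zero vector $\alpha(1,b)$ lies on the line $\QQ_2\cdot(1,b')$. This is the assertion.
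\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The groups are finitely generated by Lemma \ref{lem:structure}(3). Let $g\in\rist_{\widetilde G}(U)$, and write $g=h\tau^i$ with $h\in\widetilde N$; here $i=0$ unless $U=\X$. By Lemma \ref{lem:structure}(2), we can cancel $\chi(h)$ by multiplying $g$ on the left by elements of $\widetilde N$ supported in arbitrarily small cones inside $U$. So $\rist_G(U)$ is dense in $\rist_{\widetilde G}(U)$.

(1) The rigid stabiliser of a proper open set preserves every fibre, so the rigid stabilisers are not locally minimal. Let $v_n$ be the cone of level $n$ containing $x$. An element $g\in\St^0_{\widetilde G}(x)$ is the product of the elements $g^{v_n}(g^{v_{n+1}})^{-1}$, finitely many of which are non-trivial. By Lemma \ref{lem:structure}(1),
\[
\St^0_{\widetilde G}(x)=\bigoplus_{n\geq0}\rist_{\widetilde G}(v_n\setminus v_{n+1}).
\]
By level-transitivity, the isomorphism type of the $n$th summand does not depend on $x$.

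(2) Suppose that $\pi(x)\notin\ZZ$. Near each point of the fibre of $x$, each generator of $\widetilde N$ agrees with an element of $P$, and hence so does each element of $\widetilde N$. An element of $P$ that fixes $x$ is trivial near $x$, so $x$ is regular. Thus there are $2^{\aleph_0}$ fibres consisting of regular points. By Proposition \ref{prop:mobius}, each isomorphism class occurs on only countably many fibres. Every fibre is nowhere dense and is null for the uniform measure.
\end{proof}

\begin{rem}
Proposition \ref{prop:mobius} is sharp up to a countable ambiguity. Indeed, apply Theorem \ref{thm:sets} to the group $P$ and the family of singletons in one fibre. It shows that any two points of a fibre are $P$-equivalent. By Lemma \ref{lem:conj}(1) and conjugation by $\tau$, we get $\St^0_G(x)\cong\St^0_G(y)$ whenever $\pi(y)-\pi(x)\in\ZZ$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BGS}
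L. Bartholdi, R. I. Grigorchuk and Z. \v{S}uni\'{k}.
Branch groups.
In \emph{Handbook of algebra, Vol. 3}, pages 989--1112. Elsevier/North-Holland, 2003.

\bibitem{BHM}
J. Belk, J. Hyde and F. Matucci.
Stabilizers in Higman--Thompson groups.
arXiv:2104.05572.

\bibitem{BHMgerms}
J. Belk, J. Hyde and F. Matucci.
Finite germ extensions.
arXiv:2407.03149.

\bibitem{Effros}
E. G. Effros.
Transformation groups and $C^*$-algebras.
\emph{Ann. of Math. (2)}, 81:38--55, 1965.

\bibitem{ErschlerZheng}
A. Erschler and T. Zheng.
Growth of periodic Grigorchuk groups.
arXiv:1802.09077.

\bibitem{Francoeur}
D. Francoeur.
On the stabilisers of points in groups with micro-supported actions.
arXiv:2005.07546, 2020.

\bibitem{Frolik}
Z. Frol\'{\i}k.
Sums of ultrafilters.
\emph{Bull. Amer. Math. Soc.}, 73:87--91, 1967.

\bibitem{GlasnerWeiss}
E. Glasner and B. Weiss.
Weak orbit equivalence of Cantor minimal systems.
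\emph{Internat. J. Math.}, 6(4):559--579, 1995.

\bibitem{GolanSapir}
G. Golan and M. Sapir.
On the stabilizers of finite sets of numbers in the R. Thompson group $F$.
\emph{Algebra i Analiz}, 29(1):70--110, 2017.

\bibitem{Hjorth}
G. Hjorth.
\emph{Classification and orbit equivalence relations}.
Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{Leemann}
P.-H. Leemann.
Weakly maximal subgroups of branch groups.
arXiv:1910.06399.

\bibitem{Matui}
H. Matui.
Stabilizers and maximal subgroups of topological full groups.
arXiv:2610.15253, 2026.

\bibitem{Nekrashevych}
V. Nekrashevych.
\emph{Groups and topological dynamics}.
Grad. Stud. Math. 223, Amer. Math. Soc., 2022.

\bibitem{Neumann}
P. M. Neumann.
Some questions of Edjvet and Pride about infinite groups.
\emph{Illinois J. Math.}, 30(2):301--316, 1986.

\bibitem{Rubin}
M. Rubin.
Locally moving groups and reconstruction problems.
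In \emph{Ordered groups and infinite permutation groups}, Math. Appl. 354, pages 121--157. Kluwer, 1996.

\end{thebibliography}

\end{document}
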